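\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}
\def\op{{\rm OP}}
\def\a{\alpha}
\def\b{\beta}
\def\md#1{{\,({\rm mod}\ #1)}}
\def\proof{\noindent{\bf Proof}\quad}
\def\qed{\hfill$\square$\par\medskip}
\def\step#1{\medskip\noindent{\em #1}\ }

\title{\bf On 2-factorisations of complete graphs and an explicit bound for the Oberwolfach Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution to the Oberwolfach Problem is constructed for every $2$-regular graph of order at least $10^{24}$. Solutions were known to exist for all sufficiently large orders, but the proofs were probabilistic and gave no numerical bound. The construction given here uses difference methods, matchings and classical designs.
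\end{abstract}

\section{Introduction}

Write $K_n^*$ for $K_n$ when $n$ is odd, and for $K_n$ with a perfect matching deleted when $n$ is even. A {\em $2$-factorisation into $F$} of a graph is a partition of its edges into spanning copies of the $2$-regular graph $F$. For $F$ of order $n$, Ringel's {\em Oberwolfach Problem} $\op(F)$ is to find a $2$-factorisation of $K_n^*$ into $F$. We describe $F$ by listing its cycle lengths, with exponents for multiplicities. The only instances known to be unsolvable are $[3^2]$, $[4,5]$, $[3^2,5]$ and $[3^4]$, and it is conjectured that there are no others.

The conjecture holds for cycles of equal length \cite{AH,ASSW,HS}, for bipartite $F$ \cite{BD,Hag}, for two cycles \cite{Tra1}, and when one cycle is long enough in terms of the others \cite{Tra2}. Computer searches have confirmed it for $n\leq100$ \cite{Dez,Sal,Mes}. The first infinite set of orders to be settled completely is due to Bryant and Scharaschkin \cite{BS}. Alspach, Bryant, Horsley, Maenhaut and Scharaschkin \cite{ABHMS} then settled all orders $2p$ with $p\equiv5\md8$ prime. These sets of orders have density zero. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} proved the conjecture for all sufficiently large $n$, and Keevash and Staden \cite{KS} extended their result to non-isomorphic factors. These probabilistic proofs supply no numerical threshold. Burgess, Danziger and Lacaze-Masmonteil \cite{BDL} recently noted that no bound is known on the number of unsolved cases.

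We prove that $\op(F)$ has a solution for every $2$-regular graph $F$ of order $n\geq10^{24}$ (see Theorem \ref{main}). From this order onwards, the primality and congruence conditions of \cite{ABHMS} can therefore be dropped. We do not prove the full conjecture, which remains open in general for $100<n<10^{24}$.

As in \cite{ABHMS}, we first split the complete graph into graphs that have many different $2$-factorisations. Most of ours are complete tripartite, and are treated in Section \ref{tri}. The others are treated in Section \ref{abs}, and are flexible enough to remove all congruence conditions on $n$. Sections \ref{complete} and \ref{final} assemble the solutions. Building long cycles from short ones by redirecting edges is an idea used in \cite{GJKKO}, and our version of it is a simple detachment argument (compare \cite{HJ}). The zigzag paths we use go back to Walecki. For standard results on Latin squares and designs we refer to \cite{CD}.

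\section{2-factorisations of complete tripartite graphs}\label{tri}

Consider a $2$-factorisation into $F$ of a graph whose vertex set is partitioned into $R$, $X$ and $Y$. For $K_{m,m,m}$ these are the three parts. We regard the cycles of each factor as labelled by the cycles of $F$. A vertex of $R$ with neighbourhood $X\cup Y$ is a {\em root} of a cycle $C$ if it lies on $C$ in every factor. It is {\em straight} if in every factor it has one neighbour in $X$ and one in $Y$.

\begin{lemma}\label{merge}
If $a$ and $b$ are roots of distinct cycles, then these cycles can be merged in every factor, giving another $2$-factorisation of the same graph. Only edges at $a$ and $b$ are changed, and if both roots are straight then they remain so.
\end{lemma}

\proof
The pairs of neighbours of $a$ in the various factors form a perfect matching of $X\cup Y$, and so do those of $b$. The union of two perfect matchings is bipartite, so some set $A$ contains exactly one vertex of each pair. If both roots are straight, take $A=X$. In each factor, exchange the neighbours of $a$ and $b$ that lie in $A$.
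\qed

\begin{lemma}\label{inflate}
If $t\notin\{2,6\}$ and $K_{k,k,k}$ has a $2$-factorisation into each of $F_1,\ldots,F_t$, then $K_{kt,kt,kt}$ has a $2$-factorisation into $F_1\cup\cdots\cup F_t$. Roots and straight roots are preserved.
\end{lemma}

\proof
Split the parts into $k$-sets $R_i,X_i,Y_i$, and let $L,L'$ be orthogonal Latin squares of order $t$. For each $j$, the triples $(R_i,X_{L(i,j)},Y_{L'(i,j)})$ partition the vertex set. Place the factorisation into $F_i$ on the $i$th triple.
\qed

In particular, for $m\notin\{2,6\}$ there is a $2$-factorisation of $K_{m,m,m}$ into $[3^m]$ with straight roots. In the next two proofs, primes mark the vertices of $Y$.

\begin{lemma}\label{even}
Let $m>240$ be a multiple of $40$, and let $3a+4b+5c=3m$ where $120$ divides $b$ and $c$. Then $K_{m,m,m}$ has a $2$-factorisation into $[3^a,4^b,5^c]$ in which each $3$-cycle has a straight root and each $4$-cycle has a root.
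\end{lemma}

\proof
Let $X$ and $Y$ be copies of $\Z_2^3$, whose elements we read as the binary expansions of $0,\ldots,7$. The translates of the paths
$$0,0',1\qquad 4,6',5\qquad 7',3,5'\qquad 3',6,1'$$
decompose $K_{X,Y}$. Use four vertices of $R$ to form $4$-cycles through the translates of the unused pairs $\{2,2'\}$ and $\{7,4'\}$. Let $\phi$ be a linear functional with $\phi(1)=\phi(2)=1$. In the translate by $r$, let a new vertex close the first path if $\phi(r)=0$ and the third if $\phi(r)=1$, and let another do the opposite. Treat the second and fourth paths likewise. This factorises $K_{8,8,8}$ into $[4^6]$ with a root in each cycle.

Also, $K_{5,5,5}$ has a $2$-factorisation into $[5^3]$ \cite{Liu}. Lemma \ref{inflate} now factorises $K_{40,40,40}$ into each of $[3^{40}]$, $[4^{30}]$ and $[5^{24}]$, and a second application gives the result.
\qed

A {\em bunch} is a $2$-regular graph of one of the following kinds.
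\begin{itemize}
\item[(1)] One cycle, of length $0\md3$.
\item[(2)] Two cycles, of lengths $1$ and $2\md3$.
\item[(3)] Three cycles with the same nonzero length modulo $3$, one of length at least $7$.
\item[(4)] $[4^3]$ or $[5^6]$.
\end{itemize}

\begin{lemma}\label{odd}
Let $m$ be an odd multiple of $5$ or of $11$. Let $F$ have order $3m$ and consist of $3$-cycles together with bunches of total order at most $m$. If no bunch is of kind {\rm(4)}, then $K_{m,m,m}$ has a $2$-factorisation into $F$ in which every cycle has a straight root. If every bunch is of kind {\rm(4)}, then $K_{m,m,m}$ has a $2$-factorisation into $F$.
\end{lemma}

\proof
Let $X$ and $Y$ be copies of $\Z_m$. The edges $\{-\lfloor d/2\rfloor,\lceil d/2\rceil'\}$ with $0\leq d<2m$ form a Hamilton cycle, whose $d$th edge has difference $d$. Let $a_1,\ldots,a_r$ be positive odd integers with sum $m$, so that $r$ is odd. Cut the cycle into paths of lengths $a_1,\ldots,a_r,a_1,\ldots,a_r$ and keep every second path. Each difference is then used once.

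Close each kept path with a vertex of $R$. Pair the unused vertices of $X$ with those of $Y$, and extend each pair to a $4$-cycle with two vertices of $R$. Developing modulo $m$, with $R$ fixed, gives a $2$-factorisation with straight roots. A term $a_i=1,3,5$ contributes $[3]$, $[4,5]$, $[4^2,7]$ respectively. Bunches of kinds (1)--(3) arise by merging $3$-cycles into $[3]$, $[4,5]$, $[4^2,7]$ or $[5^2,8]$, and the last of these arises from two copies of $[4,5]$. So Lemma \ref{merge} proves the first claim.

For the second claim, Lemma \ref{inflate} shows that it suffices to factorise $K_{5,5,5}$ into $[3,4^3]$ and $[5^3]$, and $K_{11,11,11}$ into $[3^7,4^3]$ and $[3,5^6]$. We have already quoted $[5^3]$. For the $4$-cycles, take the cycle $(0,1',1,3')$ with the edge $\{3,2'\}$ modulo $5$, or with the edges
$$\{2,6'\},\{3,8'\},\{4,10'\},\{6,2'\},\{7,4'\},\{9,7'\},\{10,9'\}$$
modulo $11$. Add $R$ and develop as above. For $[3,5^6]$, let all three parts be copies of $\Z_{11}$. Take $(0_R,0_X,0_Y)$ and the six images of $(1_R,3_X,9_R,5_X,4_Y)$ under negation and cyclic permutation of the parts, and develop modulo $11$.
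\qed

\section{Absorbing additional vertices}\label{abs}

Throughout this section
$$q=4001,\quad B=36q,\quad W=4w,\quad m=qW,\quad D=\lfloor(h-1)/2\rfloor,$$
where $128$ divides $W$, $w\geq10^{16}$ and $9B\leq h\leq1.4\times10^9$. Let $H$ and $\Omega$ be sets of sizes $h$ and $w$. A {\em cell} is a copy of $\Z_q\times\Z_4\times\Omega$. Its vertex $(i,d,\omega)$ lies in {\em sector} $i$ and has {\em class} $d$. Each sector splits into two {\em bags} of size $2w$, according to the parity of the class. Our complete graph will consist of $H$ and $18$ cells, and so will have $B$ bags.

Suppose that to each bag $P$ we have assigned a graph $\Gamma_P$ on $H$. A {\em marking} consists of the following data for each $P$:
\begin{itemize}
\item distinct vertices $p(x,y)\in P$, one for each ordered pair $(x,y)$ with $xy\in E(\Gamma_P)$;
\item a graph $Z_P$ on $P$, of maximum degree at most $5h$, with no edge of the form $p(x,y)p(y,x)$ or $p(x,y)p(x,y')$.
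\end{itemize}
The edges $p(x,y)p(y,x)$ are {\em marked}. To form a {\em completion} of the marking, choose on each $P$ a $2D$-regular graph $S_P$ that contains the marked edges and shares no edge with $Z_P$. Then replace each marked edge by the two edges $xp(x,y)$ and $yp(y,x)$.

\begin{lemma}\label{extra}
Take $B$ bags, and let $F$ be a $2$-regular graph of order $n=2wB+h$. The graph $K_h^*$ on $H$ can be decomposed into graphs $\Gamma_P$ of maximum degree less than $6\times10^5$ such that every marking has a completion with a $2$-factorisation into $F$.
\end{lemma}

\proof
List the vertices of $F$ cycle by cycle, each cycle in cyclic order, and cut the list after the positions $\lfloor jn/B\rfloor$. If a cut is within three places of the beginning or end of a cycle, move it there. This gives $B$ intervals, which we assign to the bags. Their sizes are $2w+b_P$ with $|b_P-h/B|<7$, so $b_P\geq2$. Each interval contains at most two incomplete cycles, and these are paths with at least four vertices.

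We choose $b_P$ vertices in each interval and call them {\em roles}. First take the last vertex of each incomplete cycle. Then repeatedly take a vertex of a cycle that has no role, or a middle vertex of a long role-free path in the interval. This is possible because $w$ is much larger than $h$. The $h$ roles are independent, and deleting them leaves a graph $F_P$ of order $2w$ in each interval, with no edges between intervals. Every path component has at least three vertices, unless it comes from a $3$-cycle.

View each role as an edge between the bags of its two neighbours. Each path has two ends, so this multigraph has even degrees and splits into closed trails. We let the loops at each bag form a trail of their own. There are at most $2B$ non-loops, and fewer than $10^4$ loops at any bag, so each trail has length $r\leq2B\leq D/2$.

For each trail, write $rD$ as a sum of $r$ multiples of $r$, each between $D-r$ and $D+r$. By \cite{BHP}, $K_h^*$ decomposes into cycles of any specified lengths between $3$ and $h$ with sum $hD$. Take cycles of the lengths just obtained, and wrap each around its trail so that its vertices receive roles and its edges receive bags. Let $\Gamma_P$ consist of the edges that receive $P$. These lie in fewer than $2B+10^4<3\times10^5$ cycles, which gives the degree bound.

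Each vertex of $H$ has received $D$ roles, and each role has been given $D$ times. By K\"onig's theorem these assignments split into $D$ bijections from the roles to $H$, one for each copy of $F$ to be embedded. Now fix a marking. If $x$ received a role between the edges $xy$ and $xy'$, map the two neighbours of that role, in the corresponding copy, to $p(x,y)$ and $p(x,y')$. This uses each $p(x,y)$ once. It also fixes the edges of the two-vertex paths, which are disjoint, unmarked and outside $Z_P$.

It remains to extend these maps to edge-disjoint embeddings of $D$ copies of $F_P$ in $P$. We do this one copy at a time, by the swapping argument of Sauer and Spencer \cite{SS}. The edges not yet fixed must avoid $Z_P$, the marked edges, the fixed edges and the earlier copies. This forbidden graph has maximum degree at most $7h$.

Start with any bijection that respects the at most $2h$ prescribed images. If an unfixed edge is mapped to a forbidden edge, let $a$ be an end of it whose image is not prescribed. For at most $28h$ vertices $z$ not equal or adjacent to $a$ would swapping the images of $a$ and $z$ leave a forbidden edge at $a$ or $z$. Since $2w>30h+3$, some swap with an unprescribed $z$ reduces the number of forbidden edges used. So the embeddings exist. Together with the marked edges they form the required graphs $S_P$.
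\qed

The next lemma uses up the edges within the cells and within $H$, whichever completion is chosen.

\begin{lemma}\label{absorb}
Let $X$ and $Y$ be cells, and let $R\supseteq H$ have size $m+h$. Assign to the bags of $X\cup Y$ edge-disjoint graphs $\Gamma_P$ on $H$ of maximum degree less than $6\times10^5$. Let $F$ be a $2$-regular graph of order $3m+h$ with at least $5140W$ vertices outside $3$-cycles, and specify at most $4000$ of its cycles, each of length at least $7$.

Then there are a marking and a graph $I\subseteq\bigcup Z_P$, empty for odd $h$ and a perfect matching of $X\cup Y$ for even $h$, with the following property. For every completion $S$, the graph
$$\Big(K_X\cup K_Y\cup K_{R,X\cup Y}\cup\bigcup\Gamma_P\Big)-S-I$$
has a $2$-factorisation into $F$ in which each specified cycle has a straight root outside $H$.
\end{lemma}

\proof
We factorise $(K_X\cup K_Y\cup K_{R,X\cup Y})-\bigcup S_P-I$, and correct for the marked edges at the end.

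The factors are indexed by the $m$ {\em rows} $(i,d,\omega)\in\Z_q\times\Z_4\times\Omega$. A {\em column} is a pair of bijections, from the rows to $X$ and from the rows to $Y$, so it gives each row an entry in each cell. It has {\em offset} $z$ if the entries of each row $(i,d,\omega)$ lie in sector $i+z$. A {\em track} is a sequence of columns whose consecutive entries are made adjacent, giving one path in $X$ and one in $Y$ in each row. We shall construct $m$ columns whose entries partition $X\cup Y$ in every row. Most cycles are formed by the following operations. Each vertex of $R$ that they use becomes adjacent to every vertex of $X\cup Y$ exactly once.
\begin{itemize}
\item To {\em join} two tracks, connect the ends of the $X$-path of each to the ends of the $Y$-path of the other, through new vertices of $R$. This gives two cycles, each with two straight roots. Joining a track to itself gives one such cycle.
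\item Suppose the rows split into two sets, on each of which the entries of two given columns cover $X\cup Y$ exactly once. To {\em link} the columns, make a new vertex of $R$ adjacent to their $X$-entries on the first set and to their $Y$-entries on the second, and let another do the opposite. Linking the end columns of a track {\em closes} it, giving two cycles with one root each.
\end{itemize}

\step{Step 1: cutting $F$ into pieces.}
To cut a cycle means to replace it by shorter cycles of the same total length. Cut a $4$-cycle from each specified cycle, and realise it by joining a one-column track to itself.

Let $g=\lceil h/2\rceil$. If $2g+6$ unspecified cycles have a common length $k\in\{4,\ldots,8\}$, reserve them. Otherwise the cycles of length at least $9$ have total order above $5000W$, and we cut $2g+6$ cycles of length $6$ from them and reserve these. We call this the {\em hexagon case}.

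Cut everything else into {\em pieces} of lengths $3,4,5,6$, using a piece of length $3$ only for the lengths $3$ and $7=3+4$. Since $\frac13\cdot\frac47\cdot5140>979$, for some $\ell\in\{4,5,6\}$ the pieces of length $\ell$ have total order at least $975W$. If the number of pieces of length $3$ is odd, call one of them {\em exceptional}, and do the same for length $5$. The number of exceptional pieces has the parity of $h$.

\step{Step 2: the marking.}
Let $\sigma$ be a permutation of $\Omega$ with $6\times10^5$ orbits, each of even size at least $8h$. Let $\langle c,a\rangle$ be the column whose entry in row $(i,d,\omega)$ is $(i-2000,d+c,\sigma^a\omega)$ in each cell.

An exceptional piece of length $3$ gets a sequence of two such columns, with $c=2,0$. One of length $5$ gets four, with $c=2,0,2,0$. Let $2f\leq6$ be the number of these columns. We also take $g+f$ sequences called {\em gadgets}. A gadget has a track $v_1,\ldots,v_{k-3}$ of columns with $c=0$. In the hexagon case it has instead two linked columns $v_1,v_2$ with $c=0$, whose paths have a vertex of $R$ in the middle. Each of the first $g$ gadgets begins with a further column $v_0$, with $c=2$, which is not part of its track.

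Read along all these sequences in turn, taking the exponents $a$ to be successive terms of $0,1,-1,2,-2,\ldots$. In the hexagon case, skip a term before a gadget if necessary so that the exponents of $v_1$ and $v_2$ differ by an odd number. They can then be linked, by taking alternate rows along each orbit of $\sigma$. Fewer than $4h$ terms are used. Hence the entries in any row are distinct, and the exponent differences of consecutive columns have distinct absolute values between $1$ and $4h-1$. In particular, no edge below is used twice.

An exceptional piece is the path through the $Y$-entries of its sequence when $d\in\{0,1\}$, and through the $X$-entries when $d\in\{2,3\}$, closed by one vertex of $R$. The entries in the other cell are spare. Give each of the last $f$ gadgets two of the $2f$ columns, one with $c=2$ and one with $c=0$. Connect the spare entry of the first, through two vertices of $R$, to the ends of the gadget's path in the same cell. Connect the spare entry of the second in the same way to the gadget's path in the opposite cell. Each vertex of $R$ used here either meets class $d$ in both cells, or meets classes $d$ and $d+2$ in a cell that changes between $d\in\{0,1\}$ and $d\in\{2,3\}$. So it meets every vertex of $X\cup Y$ once.

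For the first $g$ gadgets take disjoint $2g$-sets $R_1\supseteq H$ and $R_2$ in $R$. In each row and each cell, each of these gadgets gives a cycle $(x,v_0,y,v_1,\ldots)$ with $x,y\in R_1\cup R_2$. We use $R_1$ in $X$ and $R_2$ in $Y$ when $d\in\{0,1\}$, and the reverse otherwise. A {\em stretch} is the set of rows with given $i$ and $d$ and with $\omega$ in a given orbit. A vertex that keeps its position throughout a stretch acquires the same set of neighbours there, whichever position in that cell it has. We may therefore arrange $R_1$ independently in each stretch.

By Vizing's theorem, each $\Gamma_P$ has a proper edge-colouring with the orbits of $\sigma$ as colours. For each bag $P$ and each orbit, exactly one stretch with that orbit uses $R_1$ in $P$. In this stretch, put the ends $x,y$ of each edge of $\Gamma_P$ of that colour in a common gadget. Fix one row of the stretch, and let $p(x,y)$ and $p(y,x)$ be the entries of that gadget's $v_0$ and $v_1$ in $P$.

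If $h$ is even, let $I$ match $(i,d,\omega)$ with $(i,d+2,\omega)$. Let $Z_P$ consist of the edges in $P$ that belong to $I$ or have been used in this step. Each gadget edge contributes a $2$-factor of $P$, and each exceptional piece contributes one or three perfect matchings. So all the $Z_P$ are regular of the same odd degree, which is at most $5h$. They avoid the marked edges and never join different orbits, so we have a marking. The $6-2f$ unused reserved cycles are now cut, all in the same way, into further pieces.

\step{Step 3: edges between sectors.}
For this step identify $\Z_4\times\Omega$, in any way, with a group $\Lambda={\rm GF}(2^r)\times\Z_{w'}$, where $r\geq7$ and $w'$ is odd. Let $\theta$ be a primitive element of the field. Put $\rho=3$ if $\ell=5$, and $\rho=2$ otherwise. Let $z_0,\ldots,z_{2000}$ be $0,1,-1,\ldots,1000,-1000$. For $t=(t_1,t_2)\in\Lambda$, let $Q_t$ be the path with vertices $(z_j,f_j(t))$, where
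$$f_j(t)=\big(\theta^{\,j\bmod\rho}\,t_1+\lfloor j/\rho\rfloor,\ (-1)^jt_2\big).$$
Both $f_j$ and $f_j-f_{j-1}$ are bijections. So the paths $Q_t$ are disjoint, and their differences cover each element of $\Z_q\times\Lambda$ with nonzero first coordinate exactly once.

Divide each $Q_t$ into $100$ {\em segments} of $20$ edges. Each segment will have a type, according to which it is divided into subpaths called {\em runs}.
$$
\begin{array}{|c|c|l|}
\hline
\mbox{type}&\mbox{run lengths}&\mbox{use}\\ \hline
3&1^{20}&\mbox{close each run}\\
4&2^{10}&\mbox{close each run; join ten one-column tracks to themselves}\\
5&(3,1,1)^4&\mbox{close the long runs; join each short run to a one-column track}\\
6&2^{10}&\mbox{join each run to a one-column track}\\ \hline
\end{array}
$$
Replace the second, fourth, sixth, \ldots\ runs of $Q_t$ by their images under $v\mapsto(-2000,0)-v$. This preserves differences. The last run is always reflected, so the unreflected runs have first coordinates in $[-999,1000]$ and the reflected ones in $[-3000,-1000]$. Hence all the runs are now disjoint. Translating by the rows turns each run into a track, and these tracks use every edge between distinct sectors of a cell once.

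A run can be closed if the difference of its ends has nonzero field coordinate: split the rows by a ${\rm GF}(2)$-linear functional that is $1$ on this coordinate. For a run of length $\rho$ the coordinate is $1$. For any other run it vanishes only if $t_1=0$ or $t_1=(\theta^a+\theta^b)^{-1}$ with $0\leq a<b\leq2$. Give type $\ell$ to all segments of these at most $W/32$ paths, and to the first five segments of every path. Then all the closures in the table are possible, however the other types are chosen. A segment of type $j$ realises an even number of pieces of length $j$, of total order $120$, and uses $40$ columns.

More than $92W$ segments are still untyped, and $(3m+h-975W)/120<92W$. We can therefore choose types so that, for each $j\neq\ell$, the unrealised pieces of length $j$ have total order less than $120$. All remaining segments get type $\ell$. As $3m-12000W=3W$, the pieces still unrealised have total order between $3W-8h$ and $3W+h$, and all but fewer than $360$ of their vertices are in pieces of length $\ell$.

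No run uses the offset $-2000$ of Step 2. Also, for each internal vertex $z_j$ of a run in the first five segments, one of the offsets $z_j$ and $-2000-z_j$ is unused. This leaves at least $40$ {\em free} offsets.

\step{Step 4: edges within sectors.}
Now let the $S_P$ be given. The unused edges in each bag form a regular graph of even degree $2s$, where $w-3h\leq s\leq w-D$. By Petersen's theorem, those in a sector split into $s$ oriented $2$-factors, which we call permutations of type $\a$. The edges between the two bags of a sector split into $w$ permutations of type $\b$, each taking class $d$ to class $d+1$.

Given a word in $\a$ and $\b$, assign an unused permutation of the right type to each letter, and follow these from every vertex of the sector. We use only words of length at most two and the words $\b\b\b$, $\a\b\a$ and $\a\b\a\a$, and all of these give paths. We shall form a track by giving each row $(i,d,\omega)$ a path that starts in class $d$. This track can be closed if the word has an odd number of letters $\b$, by splitting the rows according to the parity of $d$. It can also be closed if the word is $\b\b$, by separating $d\in\{0,1\}$ from $d\in\{2,3\}$. In the same way we may form two linkable columns from the pairs $(d,\omega),(d+1,\omega)$, without using any edges.

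Two pieces of equal length can now be realised as follows.
\begin{itemize}
\item Length $3$: close the track $\b$.
\item Length $4$: join two one-column tracks to themselves, or close a two-letter track.
\item Length $5$: join a one-letter track to a one-column track, or close a three-letter track.
\item Length $6$: join a one-column track to a pair of linked columns or to a two-letter track, or close a four-letter track.
\end{itemize}
The remaining pieces of lengths $3$ and $5$ pair up. An unpaired piece of length $4$ or $6$ is realised by joining a one-column track, or the track $\b$, to itself. For pairs of length other than $\ell$, use as few letters as possible, all of them $\b$. So far this takes fewer than $40$ letters.

We must use exactly $s$ letters $\a$ and $w$ letters $\b$. For any choice of the options above, let $M$ be the total number of columns called for, and let $E$ be the number of edges inside $X\cup Y$ in one row. Then $2M-E$ vertices of $R$ are called for, so
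$$4M=3m+h+E.$$
The graph to be covered on $X\cup Y$ is $(m-h)$-regular, so using $s+w$ letters corresponds to $E=m-h$. The equation gives $E\equiv m-h\md4$, and each letter contributes $2$ to $E$. Thus the number of letters always has the parity of $s+w$. When it equals $s+w$, we have $M=m$ and need exactly $m+h$ vertices of $R$.

The number of pairs of length $\ell$ is about $6w/\ell$, and $s$ is about $w$. Here and below, ``about'' allows an error of at most $10h<10^{-5}w$. The options change the number of letters in steps of two, so we can reach $s+w$ exactly, as follows.
\begin{itemize}
\item If $\ell=4$, about $w$ pairs take two letters. Use $\a\b$ for $s$ of them and $\b\b$ for the rest. This is possible since $w-s\geq D>40$.
\item If $\ell=5$, about $0.4w$ pairs take three letters and about $0.8w$ take one. Use $\a\b\a$ for $\lfloor w/5\rfloor$ of the former and $\b\b\b$ for the others. About $0.6w$ letters $\a$ remain, and these are used singly.
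\item If $\ell=6$, use $\a\b\a\a$ for $\lfloor w/10\rfloor$ pairs. About $0.8w$ further pairs take the remaining letters, two each.
\end{itemize}

These tracks and linked pairs have at most $m-4000W=4w$ columns in all. Place them one at a time, each at a free offset that so far has $c\leq w/10$ columns. For each cell and each $(i,d)$, we must match $w$ rows with the $w$ paths or pairs starting in class $d$, avoiding the entries that the rows already have. A row has $c$ entries in the sector, each lying on at most five of the paths. A path has at most five vertices, each an entry in at most $c$ of these rows. So the bipartite graph of permitted assignments has minimum degree at least $w/2$, and hence has a perfect matching.

In each cell, the bipartite graph joining each row to the vertices it has not yet used is regular. K\"onig's theorem splits it into perfect matchings, which supply all the one-column tracks.

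\step{Step 5: merging and switching.}
Every cycle obtained by cutting has a root. In the hexagon case, the roots of the reserved cycles are the linking vertices. Use Lemma \ref{merge} to restore the cycles of $F$, leaving untouched one straight root of each $4$-cycle cut from a specified cycle. No edge at $R_1$ is changed.

Finally, for each edge $xy$ of each $\Gamma_P$, replace $(x,v_0,y,v_1,\ldots)$ by $(x,y,v_0,v_1,\ldots)$ in the row fixed in Step 2. This preserves cycle lengths, brings in $xy$ and its marked edge, and releases $xp(x,y)$ and $yp(y,x)$. The result is the required factorisation.
\qed

\section{Factorising complete graphs}\label{complete}

\subsection{Factors with many vertices outside 3-cycles}

\begin{theorem}\label{few}
If $F$ is a $2$-regular graph of order $n\geq5\times10^{21}$ with at least $n/14$ vertices outside $3$-cycles, then $\op(F)$ has a solution.
\end{theorem}

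\proof
Call a cycle {\em long} if its length is at least $30$. If the long cycles have total order at least $120000$, put $k=1$. Otherwise let $k<30$ be the most frequent cycle length. Let $W$ be the largest multiple of $640k$ with $18qW\leq n-9B$, and put $m=qW$ and $h=n-18m$. The numerical assumptions of Section \ref{abs} then hold.

We first divide $F$ into a graph $F_0$ of order $3m+h$ and graphs $F_1,\ldots,F_5$ of order $3m$. Each cycle in a certain set $J$ will be cut into six cycles, one in each $F_i$, and all other cycles will stay whole. We form {\em bundles} of cycles outside $J$ and list them with the bundles of $3$-cycles first. We place them in $F_1,\ldots,F_5$ in this order, moving to the next graph when a bundle does not fit. We then fill the gaps, and put everything left in $F_0$.

If $k>1$, let $J=\emptyset$. Set aside $18000$ cycles of length $k$, and form as many bundles of $120k$ cycles of a common length below $30$ as possible. Fewer than $10^7$ vertices are unbundled, so the bundles do not run out. Each gap is a multiple of $120k$ and is less than $29\cdot120k$. The cycles set aside suffice to fill them.

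If $k=1$, let $J$ consist of the $4000$ longest long cycles, or all of them if there are fewer. Let $L$ be the maximum of $30$ and the lengths outside $J$. Then $J$ has total order at least $4000L$. There are five kinds of cycle outside $J$: $3$-cycles, $5$-cycles, and the others according to their length modulo $3$. Form as many bundles of $120$ cycles of one kind as possible. The cycles outside $J$ left unbundled have total order at most $600L\leq0.15n$.

A cycle of length $j$ in $J$ first gives length $3$ to each of $F_1,\ldots,F_5$. It can give a further total of at least $j-24\geq j/5$, in multiples of $3$, while keeping at least $7$ for $F_0$. The gaps are multiples of $3$. If the bundles do not run out, the gaps total at most $600L$, and at least $800L$ is available. If they do run out, enough is available because $0.15n+9|J|<3m$. So the gaps can be filled.

In both cases, either all bundles of $3$-cycles are placed or no other bundle is. Hence $F_0$ has at least $\min(3m,n/14)-10^7\geq5140W$ vertices outside $3$-cycles. In $F_1,\ldots,F_5$, cut every cycle of length other than $5$ into $3$-cycles and at most two $4$-cycles. Lemmas \ref{even} and \ref{merge} then factorise $K_{m,m,m}$ into each of these five graphs, with a straight root in each cycle that comes from $J$.

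Take $H$ and $18$ cells, indexed by $a$ and $a'$ for $a\in\Z_9$. The path and triangles
$$4,{\bf0},0'\qquad({\bf8},1',2')\quad({\bf2},3',7')\quad({\bf7},4',6')\quad({\bf1},5',8')\quad({\bf3},5,6)$$
partition the indices, and their nine translates decompose $K_{18}$. (This is a resolvable covering in the sense of \cite{AMS}, built from a known starter and adder for a Room square of side $9$.) Each cell is an end of exactly one translate of the path.

Take the graphs $\Gamma_P$ from Lemma \ref{extra}. For each translate of the path, apply Lemma \ref{absorb} to $F_0$, with the end cells as $X$ and $Y$, with the middle cell and $H$ forming $R$, and with the cycles from $J$ specified. This gives a marking of all the bags. Lemma \ref{extra} supplies a completion consisting of $D$ copies of $F$, and Lemma \ref{absorb} then supplies the nine factorisations into $F_0$. On the five triangles of each translate, place the factorisations into $F_1,\ldots,F_5$, with the bold cell as $R$. We now have a $2$-factorisation of $K_n^*$. Its only defect is that in $9m$ factors each cycle of $J$ is still in six parts.

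For each $C\in J$ choose a vertex $r_a$ in each unprimed cell $a$, using different vertices for different cycles. By relabelling within the bold cells, arrange that the straight roots of the six parts of $C$ are always among these vertices. Deleting the six roots from a factor leaves six paths, each with its ends in the two non-bold cells of its component. Reconnect them according to the appropriate translate of
$$(4\cdots0',\ {\bf7},\ 8'\cdots5',\ {\bf1},\ 5\cdots6,\ {\bf3},\ 3'\cdots7',\ {\bf0},\ 6'\cdots4',\ {\bf8},\ 2'\cdots1',\ {\bf2}).$$
This gives a single cycle. Over the $m$ factors of a translate, each path end runs through its whole cell. Both before and after the change, the edges at $r_a$ in its capacity as a root join it exactly once to every vertex of the cells $a+2,a+3,a+4$ and of the nine primed cells. So the same edges are used, and every factor is now isomorphic to $F$.
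\qed

\subsection{Factors consisting mostly of 3-cycles}

Fix $u\in\{1,2\}$ and a possibly empty $2$-regular graph $G$ with no $3$-cycles, and write $|G|$ for its order. Call $N$ {\em admissible} if $2N+u-|G|$ is a nonnegative multiple of $3$. Call it {\em good} if, in addition, $\op(F)$ has a solution for the graph $F$ of order $2N+u$ consisting of $G$ and $3$-cycles.

A {\em Kirkman frame} is a decomposition of a complete multipartite graph into classes of disjoint triangles, each class covering exactly the vertices outside one part. The parts are called {\em holes}, and a hole of size $g$ is missed by $g/2$ classes. Stinson \cite{Sti} proved that a frame with $s$ holes of size $g$ exists whenever $g$ is even, $s\geq4$ and $3$ divides $g(s-1)$.

We {\em fill} a frame in the usual way. Add $u$ new vertices, place a $2$-factorisation of $K_{g+u}^*$ on each hole together with the new vertices, and combine its factors with the classes missing that hole. When $u=2$, the new vertices form an edge of each deleted matching.

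\begin{lemma}\label{closure}
Suppose that $N_1$ and $N_2$ are good and $10^5\leq N_1\leq N_2\leq4N_1$. Then $12N_1+N_2$ is good. If $N_1\equiv N_2\md2$, then $15N_1+N_2$ is also good.
\end{lemma}

\proof
Note that $N_1\equiv N_2\md3$. There are $14$ mutually orthogonal Latin squares of every order at least $10^5$ \cite{BR}. So for $\kappa\in\{12,15\}$ there is a transversal design with $\kappa+1$ groups of size $N_1$. In its last group, give weight $4$ to $(N_2-N_1)/3$ points if $\kappa=12$, and weight $7$ to $(N_2-N_1)/6$ points if $\kappa=15$. All other points have weight $1$.

Group divisible designs with block size $4$ and types $1^{13}$, $1^{12}4^1$, $1^{16}$ and $1^{15}7^1$ come from the projective plane of order $3$, the affine plane of order $4$ and a Kirkman triple system of order $15$. Wilson's fundamental construction thus gives such a design with $\kappa$ groups of size $N_1$ and one of size $N_2$. Double every point, and place on each block a Kirkman frame with four holes of size $2$. The result is a frame with holes of sizes $2N_1$ and $2N_2$, which we fill.
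\qed

\begin{lemma}\label{seeds}
For one of the pairs
$$(\gamma_1,\gamma_2)=(45,39),\ (37,43),\ (41,47),\ (3,3),\ (1,1),\ (5,11),$$
we have $2\gamma_i+u\equiv|G|\md3$, and every odd admissible $N\geq25|G|$ that is divisible by $125\gamma_1$ or by $143\gamma_2$ is good.
\end{lemma}

\proof
Remove bunches from $G$ for as long as possible. The remainder $G_0$ has at most two cycles, or consists of at most five $5$-cycles. Choose the pair with the correct residue from the first three if $|G_0|\leq72$, and from the last three otherwise. Write $N=Km$, where $(K,\gamma)$ is $(25,\gamma_1)$ or $(13,\gamma_2)$ as appropriate. Then $m\geq|G|$ is an odd multiple of $5\gamma$ or $11\gamma$, and $m\equiv\gamma\md3$.

Doubling the points of a Steiner system $S(2,4,K)$, as in the previous proof, gives a frame with $K$ holes of size $2$. Replace each of its vertices by an $m$-set. For each point $i$ we now have a hole consisting of two $m$-sets, and a class of at least eight copies of $K_{m,m,m}$ covering the other holes. On each hole place a frame with $m/\gamma$ holes of size $2\gamma$. We fill all of these frames using the same $u$ new vertices.

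If $|G_0|\leq72$, fill them with factorisations into $G_0$ and $3$-cycles. These exist by \cite{Mes}, since $75\leq2\gamma+u\leq96$. By Lemma \ref{odd}, one copy of $K_{m,m,m}$ in each class can carry the bunches of kinds (1)--(3), and another can carry those of kind (4). Use $3$-cycles everywhere else. This gives the required solution.

Otherwise $G_0$ has a cycle $C$ of length at least $37$, and $2\gamma+u\leq24$. Fill the frames with Hamilton decompositions of $K_{2\gamma+u}^*$. A new vertex $\infty$ then lies on a cycle of length $2\gamma+u$ in every factor. Label each of the $K$ holes so that $\infty$ always has one neighbour in each of its two $m$-sets.

Choose pairs of points of the Steiner system that cover one point $0$ twice, using different blocks, and cover every other point once. For each pair $\{i,j\}$, choose an $m$-set $R$ belonging to a third point of its block. The copy of $K_{m,m,m}$ containing $R$ in class $i$ includes an $m$-set $Y_j$ of hole $j$, and the copy in class $j$ includes an $m$-set $Y_i$ of hole $i$. By relabelling the frame on one block, we may assume that the two pairs containing $0$ give different sets $Y_0$.

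In class $i\neq0$ shorten $C$ by $2\gamma+u$, and in class $0$ shorten it by $2\gamma+u+3$. This turns $G_0$ into a bunch of kind (1) or (2). Place the bunches as before, with those of kinds (1)--(3) in a selected copy of $K_{m,m,m}$ and with their roots in $R$. The second selected copy in class $0$ carries only $3$-cycles, one of which we regard as a part of $C$.

For each pair $\{i,j\}$, arrange that the same vertex $a\in R$ is a straight root of the part of $C$ in both selected copies. In the $m$ factors of class $i$, exchange the neighbour of $\infty$ in $Y_i$ with the neighbour of $a$ in $Y_j$. Do the same with $i$ and $j$ interchanged. The set of edges used is unchanged, and $C$ is restored in every factor.
\qed

\section{The Oberwolfach Problem}\label{final}

\begin{theorem}\label{main}
$\op(F)$ has a solution for every $2$-regular graph $F$ of order $n\geq10^{24}$.
\end{theorem}

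\proof
Write $n=2N+u$ with $u\in\{1,2\}$, and obtain $G$ by deleting the $3$-cycles of $F$. We must show that $N$ is good. If $|G|\geq n/14$, this is Theorem \ref{few}.

Suppose that $n/1000<|G|<n/14$. Write $N=12N_1+N_2$ with $N_1\equiv N\md3$ and $0\leq N_2-N_1<39$. The orders $2N_i+u$ are within $80$ of $n/13$, so both $N_i$ are admissible. If $|G|\geq(2N_i+u)/14$, then $N_i$ is good by Theorem \ref{few}. Otherwise split $N_i$ in the same way. This gives admissible numbers whose corresponding orders lie between $n/170>5\times10^{21}$ and $n/168<14|G|$, and so they are good by Theorem \ref{few}. Lemma \ref{closure} now shows that $N$ is good.

Finally suppose that $|G|\leq n/1000$, and take $(\gamma_1,\gamma_2)$ from Lemma \ref{seeds}. Put $\kappa=12$ if $N$ is odd and $\kappa=15$ if $N$ is even. The integer $b=143\gamma_2/\gcd(3,\gamma_2)$ is coprime to $30\gamma_1$, and $\gamma_1\equiv\gamma_2\equiv N\md3$. So the conditions
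$$N_1\equiv1\md2,\quad N_1\equiv N\md3,\quad N_1\equiv0\md{125\gamma_1},\quad\kappa N_1\equiv N\md b$$
define a residue class with modulus less than $3\times10^8$. Take the largest $N_1\leq N/(\kappa+1)$ in this class, and put $N_2=N-\kappa N_1$. Then $N_2$ is odd, congruent to $N$ modulo $3$ and divisible by $143\gamma_2$. Also
$$25|G|\leq N/17\leq N_1\leq N_2\leq4N_1.$$
Both $N_1$ and $N_2$ are good by Lemma \ref{seeds}, and hence $N$ is good by Lemma \ref{closure}.
\qed

\end{document}
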